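# Expressive completeness of Metric Temporal Logic without separation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hunter, Ouaknine and Worrell proved that, over the real line, Metric Temporal Logic with rational constants is as expressive as the first-order logic FO(<, +ℚ). We give a short proof by direct quantifier elimination. It consists of three elementary lemmas and assumes no earlier expressiveness result, not even Kamp's theorem.

## 1. Introduction

### Previous results

Kamp [9] proved that temporal logic with Until and Since expresses every monadic first-order property of (ℝ, <). Hirshfeld and Rabinovich [6] showed that the metric analogue fails with integer constants. Hunter, Ouaknine and Worrell [8] proved that it holds with rational constants. Hunter [7] extended this to every dense additive group of constants.

To my knowledge, [7] and [8] are the only published proofs of this theorem. They share the following plan.

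1. Translate *bounded* first-order formulas, using a normal form theorem of Gabbay, Pnueli, Shelah and Stavi [5].
2. Prove a *metric separation theorem*, using a rewriting system and the separation theorem for real time from [4].
3. Combine the two by an induction in which auxiliary predicates encode a free variable.

Related later work proves the three-variable property for real-time first-order logic, by games [1] or by translation into star-free dynamic logic [3]. These arguments do not give a translation into Metric Temporal Logic (MTL).

### What is new

We give a new proof of the theorem of [8], in the generality of [7]. It rests on two observations.

- **Separation is unnecessary.** We maintain a normal form in which each constraint relates at most two points. Each constraint can be translated along the line independently of the others, so all offsets can be removed from the variable being eliminated. What remains is a problem about order alone. Bounded and unbounded quantifiers are handled in the same way (Lemma 2).
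- **An interval of fixed length needs no induction.** To check a sequence of events in such an interval, walk inwards from both ends and meet in the longest gap (Lemma 1).

The order-theoretic part is also proved in full, so none of the cited results is used as a premise.

### Borrowed ideas

Our *patterns* are the decomposition formulas of [5], with MTL labels. The plan of proving closure under ∃ and ¬ follows Rabinovich's proof of Kamp's theorem [10], and Lemma 3 is a condensed version of his negation argument. Shifted predicates are used for bounded formulas in [7, 8], and [7] also shifts bound variables. Covering a gap by overlapping intervals appears in [8], which builds on an example from [2].

## 2. Definitions and statement

Fix a dense additive subgroup $K$ of $\mathbb R$. The theorem of [8] is the case $K=\mathbb Q$. As there, time is the real line, and a *signal* interprets each unary predicate $P$ as an arbitrary subset of $\mathbb R$.

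A *term* has the form $x+c$, where $x$ is a variable and $c\in K$. We write $x$ for $x+0$ and collect iterated constants. Formulas of $\mathrm{FO}(<,+K)$ are built from $P(t)$, $s<t$ and $s=t$ using Boolean connectives and $\exists$.

MTL formulas are given by
$$A::=\top\mid P\mid\neg A\mid A\wedge A\mid A\,\mathsf U_I\,A\mid A\,\mathsf S_I\,A,$$
where $I\subseteq(0,\infty)$ is an interval with endpoints in $K\cup\{\infty\}$. We omit $I$ when it is $(0,\infty)$. We write $A(r)$ for "$A$ holds at $r$". The semantics of the modalities is:

- $(B\,\mathsf U_I\,A)(r)$ iff for some $z$ we have $z-r\in I$, $A(z)$, and $B$ throughout $(r,z)$;
- $(B\,\mathsf S_I\,A)(r)$ iff for some $z$ we have $r-z\in I$, $A(z)$, and $B$ throughout $(z,r)$.

These clauses are first-order, so we regard $A(t)$ as a formula of $\mathrm{FO}(<,+K)$. Two formulas are *equivalent* if they agree for all signals and all values of the variables.

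> **Theorem.** For every $\mathrm{FO}(<,+K)$ formula $\varphi(x)$ there is an MTL formula $A$ such that $\varphi(x)$ is equivalent to $A(x)$.

### Patterns

A *pattern* of size $n\ge0$ is a sequence $\pi=\langle B_0,A_1,B_1,\dots,A_n,B_n\rangle$ of MTL formulas. The formula $\pi(s,t)$ says that there are *witnesses*
$$s=z_0<z_1<\dots<z_{n+1}=t$$
such that $A_i$ holds at $z_i$ for $1\le i\le n$, and $B_i$ holds throughout the *gap* $(z_i,z_{i+1})$ for $0\le i\le n$. Thus $\langle B\rangle(s,t)$ says that $s<t$ and $B$ holds throughout $(s,t)$. In particular, $\langle\top\rangle(s,t)$ says $s<t$.

The *basic* formulas are $A(t)$, $s=t$ and $\pi(s,t)$. A formula is *simple* if it is equivalent to a combination of basic formulas using only $\wedge$ and $\vee$. We will show that every formula is simple.

### Translation

For $c\in K$, let $A^c$ be $\top\,\mathsf U_{\{c\}}A$ if $c>0$, $A$ if $c=0$, and $\top\,\mathsf S_{\{-c\}}A$ if $c<0$. Then $A^c$ holds at $r$ iff $A$ holds at $r+c$. Let $\pi^c$ be obtained by applying this operation to every entry of $\pi$. Subtracting $c$ from all points involved gives
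$$
\begin{aligned}
A(y+c)&\iff A^c(y), &\qquad \pi(y+c,\,t)&\iff\pi^c(y,\,t-c),\\
y+c=t&\iff y=t-c, &\qquad \pi(t,\,y+c)&\iff\pi^c(t-c,\,y).
\end{aligned}\tag{1}
$$

## 3. Basic formulas in one variable

**Lemma 1.** *A basic formula whose only free variable is $y$ is equivalent to $A(y)$ for some MTL formula $A$.*

*Proof.* An equality $y+c=y+c'$ is constantly true or false, and $\pi(y+c,y+c')$ is false if $c'\le c$. By (1), it therefore suffices to treat $\pi(y,y+d)$, where $d>0$ and $\pi=\langle B_0,A_1,\dots,A_n,B_n\rangle$.

Put $N=n+1$ and choose $\varepsilon\in K$ with $0<\varepsilon\le d/(2N^2)$. We guess one long gap, and we guess the lengths of the other gaps to within $\varepsilon$. Formally, a *guess* consists of an index $j\in\{0,\dots,n\}$ and positive integers $k_i$, for $0\le i\le n$ with $i\ne j$, such that
$$L:=d-\varepsilon\sum_{i\ne j}k_i\ \ge\ N\varepsilon .$$
There are finitely many guesses, and $L\in K$ for each. Given a guess, put $I_i=\big((k_i-1)\varepsilon,\,k_i\varepsilon\big]$ and define
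$$
\begin{aligned}
F_j&=\neg(\top\,\mathsf U_{(0,L)}\neg B_j), &\qquad F_i&=B_i\,\mathsf U_{I_i}(A_{i+1}\wedge F_{i+1}) &&(0\le i<j),\\
G_j&=\neg(\top\,\mathsf S_{(0,L)}\neg B_j), &\qquad G_i&=B_i\,\mathsf S_{I_i}(A_i\wedge G_{i-1}) &&(j<i\le n).
\end{aligned}
$$
Unfolding these definitions, $F_0\wedge(G_n)^d$ holds at $y$ iff there are points $z_0,\dots,z_{n+1}$ with $z_0=y$ and $z_{n+1}=y+d$ such that

- (a) $A_i$ holds at $z_i$ for $1\le i\le n$;
- (b) for $i\ne j$, we have $z_{i+1}-z_i\in I_i$, and $B_i$ holds throughout $(z_i,z_{i+1})$;
- (c) $B_j$ holds throughout $(z_j,\,z_j+L)$ and throughout $(z_{j+1}-L,\,z_{j+1})$.

The differences $z_{i+1}-z_i$ sum to $d$, so (b) and the definition of $L$ imply
$$L\ \le\ z_{j+1}-z_j\ \le\ L+n\varepsilon.\tag{2}$$

We claim that $\pi(y,y+d)$ holds iff $F_0\wedge(G_n)^d$ holds at $y$ for some guess. The disjunction over all guesses is then the required formula.

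Suppose (a)–(c) hold for some guess. Since $n\varepsilon<L$, (2) gives $0<z_{j+1}-z_j<2L$. So the points are increasing, and the two intervals in (c) cover $(z_j,z_{j+1})$. Hence the points witness $\pi(y,y+d)$.

Conversely, take witnesses for $\pi(y,y+d)$ and let $(z_j,z_{j+1})$ be a longest gap. Its length is at least $d/N\ge2N\varepsilon$. For $i\ne j$ put $k_i=\lceil(z_{i+1}-z_i)/\varepsilon\rceil$. Then (a) and (b) hold, and hence so does (2). The right inequality in (2) gives $L\ge2N\varepsilon-n\varepsilon\ge N\varepsilon$, so this is a guess. The left inequality gives (c). ∎

## 4. Existential quantification

**Lemma 2.** *If $\varphi$ is simple, then so is $\exists y\,\varphi$.*

*Proof.* Since $\exists$ distributes over $\vee$, we may assume that $\varphi$ is a conjunction of basic formulas.

**Step 1: remove the offsets from $y$.** By Lemma 1, replace each conjunct whose only free variable is $y$ by one of the form $A(y)$. In any other conjunct that mentions $y$, exactly one of the two terms has the form $y+c$. Use (1) to turn that term into $y$.

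Now the only term containing $y$ is $y$ itself. Call the other terms *parameters*. By adding a conjunct $x=x$, with $x$ a different variable, we may assume there is at least one parameter.

**Step 2: sort the points.** Write out each pattern, using fresh variables for its inner witnesses. Then $\exists y\,\varphi$ becomes $\exists\bar z\,\psi$, where $\bar z$ consists of $y$ and the fresh variables. The formula $\psi$ is a conjunction of formulas
$$a=b,\qquad A(a),\qquad\langle B\rangle(a,b),$$
with $a,b$ in the finite set $W$ consisting of the parameters and the variables $\bar z$.

Take the disjunction over all ways of arranging $W$ in increasing order with ties, that is, over all ordered partitions $W_1,\dots,W_m$ of $W$. Discard the arrangements that violate an equality $a=b$ or an inequality $a<b$ required by $\psi$. For each remaining arrangement, the statement "$W$ is so arranged and $\psi$ holds" says exactly that

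- the members of each $W_i$ have a common value $w_i$, with $w_1<\dots<w_m$;
- $C_i$ holds at $w_i$ for $i\le m$, and $D_i$ holds throughout $(w_i,w_{i+1})$ for $i<m$.

Here $C_i$ and $D_i$ are conjunctions of MTL formulas, the empty conjunction being $\top$. A conjunct $A(a)$ with $a\in W_i$ contributes $A$ to $C_i$. A conjunct $\langle B\rangle(a,b)$ with $a\in W_k$ and $b\in W_l$ contributes $B$ to $C_i$ for $k<i<l$, and to $D_i$ for $k\le i<l$.

Choose a parameter $t_i$ in each class $W_i$ that contains one. For these classes $w_i=t_i$, and the other $w_i$ are existentially quantified. The chosen parameters cut the line into intervals, and the choices made in different intervals are independent. So suitable values of $\bar z$ exist iff all of the following hold:

- $C_i(t_i)$ for each chosen $t_i$, and $t=t_i$ for each parameter $t\in W_i$;
- $\langle D_i,C_{i+1},\dots,C_{j-1},D_{j-1}\rangle(t_i,t_j)$ for consecutive chosen parameters $t_i,t_j$;
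- $D_i\,\mathsf U\,\big(C_{i+1}\wedge\cdots(D_{m-1}\,\mathsf U\,C_m)\cdots\big)$ at the last chosen parameter $t_i$, if $i<m$;
- $D_{i-1}\,\mathsf S\,\big(C_{i-1}\wedge\cdots(D_1\,\mathsf S\,C_1)\cdots\big)$ at the first chosen parameter $t_i$, if $i>1$.

These are all basic formulas. ∎

## 5. Negation

**Lemma 3.** *If $\varphi$ is simple, then so is $\neg\varphi$.*

*Proof.* By De Morgan's laws it suffices to negate basic formulas. The negation of $A(t)$ is $(\neg A)(t)$, and that of $s=t$ is $s<t\vee t<s$. It remains to treat $\pi(s,t)$, where $\pi=\langle B_0,A_1,\dots,A_n,B_n\rangle$.

**Step 1: there is a simple formula $\nu_\pi(s,t)$ that agrees with $\neg\pi(s,t)$ whenever $\langle B_0\rangle(s,t)$ holds.**

For $n=0$ take $(\neg\top)(s)$. For $n\ge1$, put $A_{n+1}=\top$ and define
$$H_1=A_1,\qquad H_{i+1}=A_{i+1}\wedge(B_i\,\mathsf S\,H_i)\quad(1\le i\le n).$$
Assume $\langle B_0\rangle(s,t)$. We claim that $\pi(s,t)$ holds iff $H_{n+1}(t)$ holds and
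$$\text{there are } s<z_1<\dots<z_n<t \text{ with } H_i(z_i)\text{ for } 1\le i\le n.\tag{3}$$

Witnesses for $\pi(s,t)$ satisfy $H_i(z_i)$ for $1\le i\le n+1$, by induction on $i$. This proves one direction.

For the other, take points as in (3), put $z_{n+1}=t$, and do the following for $i=n,\dots,1$. Since $H_{i+1}(z_{i+1})$ holds, there is $w<z_{i+1}$ with $H_i(w)$ and with $B_i$ throughout $(w,z_{i+1})$. Replace $z_i$ by $\max(z_i,w)$. The points are still increasing, $H_i(z_i)$ still holds, and now $B_i$ holds throughout $(z_i,z_{i+1})$. At the end the points witness $\pi(s,t)$, because $H_i$ implies $A_i$ and $B_0$ holds throughout $(s,t)$.

Next we claim that (3) *fails* iff
$$\text{there are } s=m_0\le m_1\le\dots\le m_n=t\text{ with }\neg H_i\text{ throughout }(m_{i-1},m_i)\text{ for } 1\le i\le n.\tag{4}$$

Suppose both (3) and (4) hold. We have $z_1>m_0$, and $z_i>m_{i-1}$ forces $z_i\ge m_i$. By induction $z_n\ge m_n=t$, a contradiction.

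To see that one of them holds, put $m_0=s$ and
$$m_i=\inf\big(\{t\}\cup\{z\in(m_{i-1},t):H_i(z)\}\big).$$
If $m_n=t$, we have (4). Otherwise put $z_{n+1}=t$. For $i=n,\dots,1$, the inequality $m_i<z_{i+1}\le t$ lets us choose $z_i\in(m_{i-1},z_{i+1})$ with $H_i(z_i)$. This gives (3).

We may therefore take $\nu_\pi(s,t)$ to be the disjunction of $(\neg H_{n+1})(t)$ and (4). It is simple by Lemma 2, since the $i$-th condition in (4) is $m_{i-1}=m_i\vee\langle\neg H_i\rangle(m_{i-1},m_i)$.

**Step 2: $\neg\pi(s,t)$ is simple.**

We use induction on $n$, cutting the interval where $B_0$ first fails. Let $R=B_0\,\mathsf U\,\top$, which says that $B_0$ holds throughout some interval immediately to the right. For a fresh variable $b$, put
$$\mathrm{Cut}(b):=\langle B_0\rangle(s,b)\ \wedge\ b<t\ \wedge\ \big(\neg(B_0\wedge R)\big)(b).$$

If $t\le s$ or $\neg R(s)$, then $\pi(s,t)$ is false. Otherwise either $\langle B_0\rangle(s,t)$ holds, or $b=\inf\{z\in(s,t):\neg B_0(z)\}$ satisfies $\mathrm{Cut}(b)$. Hence $\neg\pi(s,t)$ is equivalent to
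$$t\le s\ \vee\ (\neg R)(s)\ \vee\ \big(\langle B_0\rangle(s,t)\wedge\nu_\pi(s,t)\big)\ \vee\ \exists b\,\big(\mathrm{Cut}(b)\wedge\neg\pi(s,t)\big).$$
By Lemma 2, it suffices to show that $\mathrm{Cut}(b)\wedge\neg\pi(s,t)$ is simple.

Write $\pi_{i,j}=\langle B_i,A_{i+1},\dots,A_j,B_j\rangle$, and assume $\mathrm{Cut}(b)$. For any witnesses of $\pi(s,t)$, the formula $B_0\wedge R$ holds throughout the first gap, so $b$ is not in that gap. Thus $b=z_i$ or $b\in(z_i,z_{i+1})$ for some $i$ with $1\le i\le n$. Splitting the witnesses at $b$, or conversely joining them there, shows that $\pi(s,t)$ holds iff
$$\bigvee_{i=1}^{n}\Big(\Big[\big(\pi_{0,i-1}(s,b)\wedge A_i(b)\big)\vee\big(\pi_{0,i}(s,b)\wedge B_i(b)\big)\Big]\wedge\pi_{i,n}(b,t)\Big).\tag{5}$$
For $n=0$ this disjunction is empty, hence false, which settles the base case.

In general, negate (5) and push the negation down to the basic formulas. There are three kinds:

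- Each $\neg\pi_{0,k}(s,b)$ may be replaced by $\nu_{\pi_{0,k}}(s,b)$, because $\mathrm{Cut}(b)$ includes $\langle B_0\rangle(s,b)$.
- Each $\neg\pi_{i,n}(b,t)$ is simple by induction, because $\pi_{i,n}$ has size $n-i<n$.
- The formulas $(\neg A_i)(b)$ and $(\neg B_i)(b)$ are basic.

So $\mathrm{Cut}(b)\wedge\neg\pi(s,t)$ is simple. ∎

## 6. Proof of the theorem

Atomic formulas are simple. Simple formulas are closed under $\wedge$ and $\vee$ by definition, under $\exists$ by Lemma 2, and under $\neg$ by Lemma 3. So every $\mathrm{FO}(<,+K)$ formula is simple.

In particular, $\varphi(x)$ is equivalent to an $\wedge,\vee$-combination of basic formulas. Its truth depends on no variable other than $x$, so we may substitute $x$ for any other free variable in this combination. By Lemma 1, each basic formula is then equivalent to an MTL formula evaluated at $x$. Since MTL is closed under $\wedge$ and $\vee$, so is $\varphi(x)$. ∎

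## 7. Comparison with the earlier proofs

| Ingredient of [7, 8] | In this proof |
|---|---|
| Separation theorem for real time, cited from [4] | Not needed |
| Metric separation: a normal form, eight rewriting rules and their duals, termination, and bounds on past and future reach | Not needed |
| Reduction of bounded formulas to unit formulas [8] or hierarchical interval formulas [7] | Replaced by the identities (1) |
| Normal form theorem, cited from [5] | The version needed is proved in Lemmas 2 and 3 |
| Induction with three cases for intervals of fixed length | One explicit disjunction (Lemma 1) |
| Final induction with auxiliary predicates and translation back into first-order logic | Structural induction (Section 6) |

For $K=\mathbb Q$ every step is effective. The proof also gives a normal form for formulas with any number of free variables, since all of them are simple. Density of $K$ is used only to choose $\varepsilon$ in Lemma 1, and infima are taken only in Lemma 3.
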